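\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcounter{item}
\newenvironment{rlist}{\begin{list}{\rm\bf\Roman{item}.\hfill}{\usecounter{item}\leftmargin=1.1cm\labelwidth=1.1cm\labelsep=0cm\parsep=0cm}}{\end{list}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cw}{{\cal W}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\proof}{\noindent{\bf Proof}\quad}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1}\quad}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step~#1}\quad}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}

\begin{center}
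{\Large\bf Markov uniqueness of elliptic operators}\\[2mm]
{\Large\bf with rough or degenerate coefficients}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H=-\sum_{i,j=1}^d\partial_i\,c_{ij}\,\partial_j$ have domain $C_c^\infty(\Omega)$, where $\Omega\subseteq\R^d$ is open and $C=(c_{ij})$ is real symmetric, positive semi-definite and locally bounded. Assume $\dv C\in L_{2,\loc}(\Omega)$, which is necessary for $H$ to act in $L_2(\Omega)$. Subject to the usual growth condition, we prove that Markov uniqueness of $H$, zero capacity of $\partial\Omega$ and conservation of probability are equivalent in two situations. In the first $C$ is locally strongly elliptic and no smoothness is assumed. In the second $C^{1/2}\in W^{1,2}_\loc(\Omega)$ and no ellipticity is assumed. In the second situation the conditions are also equivalent to $L_1$-uniqueness.

The exponent $2$ is optimal. For each $p<2$ there is a uniformly elliptic, divergence-free $C\in W^{1,p}_\loc(\R^3)$ for which $H$ is Markov unique and conservative but not $L_1$-unique. Moreover, the capacity criterion fails for degenerate coefficients of class $C^{1,\alpha}$, for every $\alpha<1$.
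\end{abstract}

\noindent AMS Subject Classification: 47B25, 47D07, 35J70, 31C25.

\section{Introduction}\label{S1}

A diffusion operator defined on test functions is called Markov unique if exactly one of its self-adjoint extensions generates a submarkovian semigroup \cite{Ebe}. For divergence-form operators on an open set $\Omega\subseteq\R^d$, Robinson and Sikora \cite{RS1} characterized this property in three ways: by zero capacity of the boundary, by conservation of probability and by $L_1$-uniqueness. They assumed that the coefficient matrix is Lipschitz continuous and strictly positive. We determine how far these assumptions can be removed. The first two characterizations need no smoothness at all, Theorem~\ref{t2}. All three survive the loss of ellipticity if the square root of the matrix has a locally square integrable gradient, Theorems~\ref{t2} and \ref{t3}. Below this threshold there are counterexamples, Theorem~\ref{t4}.

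All functions are real. Throughout, $C=(c_{ij})$ satisfies
\begin{equation}\label{e1.1}
c_{ij}=c_{ji}\in L_{\infty,\loc}(\Omega),\qquad C\geq0,\qquad b=\dv C\in L_{2,\loc}(\Omega),
\end{equation}
where $b_j=\sum_i\partial_ic_{ij}$. The operator $H$ has domain $C_c^\infty(\Omega)$ and action
\[
H\varphi=-\dv(C\nabla\varphi)=-C:D^2\varphi-b\cdot\nabla\varphi ,
\]
where the colon denotes the trace inner product. For locally bounded coefficients the condition on $b$ is equivalent to $HC_c^\infty(\Omega)\subseteq L_2(\Omega)$, so it cannot be weakened. The closure $\overline h$ of the form $h(\varphi)=(\varphi,H\varphi)$ is a Dirichlet form \cite{FOT}. Its operator is the Friedrichs extension $H^F$, and $S^F$ denotes the corresponding semigroup.

We consider two alternative hypotheses.
\begin{itemize}
\item[(E)] For each compact $K\subset\Omega$ there is a $\mu_K>0$ with $C\geq\mu_KI$ a.e.\ on $K$.
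\item[(S)] The entries of $\sigma=C^{1/2}$ belong to $W^{1,2}_\loc(\Omega)$.
\end{itemize}
Under (E), Condition~(S) is equivalent to $C\in W^{1,2}_\loc(\Omega)$. In particular (E) implies (S) if $d=1$, and the operators of \cite{RS1} satisfy both conditions. Condition~(S) also holds for every $C\geq0$ of class $W^{2,\infty}_\loc$, however degenerate (see \cite{SV}, Section~5.2).

Let $\sigma_k$ be the columns of $\sigma$ and write $X=(X_1,\ldots,X_d)$ with $X_k=\sigma_k\cdot\nabla$. Under (E) set $\cw=W^{1,2}_\loc(\Omega)$. Under (S) let $\cw$ consist of the $u\in L_{2,\loc}(\Omega)$ for which the distributions $X_ku=\dv(\sigma_ku)-u\dv\sigma_k$ are in $L_{2,\loc}(\Omega)$. The definitions agree when both apply (see Lemma~\ref{l2.1}). Set $\Gamma(u,v)=Xu\cdot Xv$ and $\Gamma(u)=\Gamma(u,u)$, and define
\[
l(u)=\int_\Omega\Gamma(u),\qquad D(l)=\{u\in\cw\cap L_2(\Omega):\Gamma(u)\in L_1(\Omega)\},
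\]
with norm $\|u\|_l=(l(u)+\|u\|_2^2)^{1/2}$. The first theorem identifies the smallest submarkovian extension.

\begin{thm}\label{t1}
Assume {\rm(E)} or {\rm(S)}. Then $l$ is a Dirichlet form and its operator $H^N$ extends $H$. If $K$ is a submarkovian self-adjoint extension of $H$, with form $k$, then
\[
D(\overline h)\subseteq D(k)\subseteq D(l)\qquad\mbox{and}\qquad H^N\leq K\leq H^F .
\]
Consequently $H$ is Markov unique if and only if $D(l)=D(\overline h)$.
\end{thm}

As in \cite{RS1}, $\capp(\partial\Omega)$ is the infimum of $\|\psi\|_l^2$ over the $\psi\in D(l)$ which equal $1$ a.e.\ on $U\cap\Omega$ for some open $U\supseteq\partial\Omega$. The semigroup $S^F$ is conservative if $S^F_t\one=\one$ for all $t>0$. The behaviour at infinity is controlled by the following condition.
\begin{itemize}
\item[(G)] $C$ is integrable over bounded subsets of $\Omega$. Moreover, there is a locally Lipschitz $\varrho\geq0$ on $\Omega$ with $\Gamma(\varrho)\leq1$ such that the sets $\Omega_r=\{\varrho<r\}$ are bounded and
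\[
\int_1^\infty\frac{r\,dr}{\log(2+|\Omega_r|)}=\infty .
\]
\end{itemize}
If $C$ is bounded then (G) holds with $\varrho$ a multiple of $|x|$. If $\varrho$ is the Riemannian distance from a point then the last requirement is the T\"acklind condition of \cite{Rob}.

\begin{thm}\label{t2}
Assume {\rm(E)} or {\rm(S)}, and assume {\rm(G)}. The following are equivalent:
\begin{rlist}
\item $H$ is Markov unique,
\item $\capp(\partial\Omega)=0$,
\item $S^F$ is conservative.
\end{rlist}
\end{thm}

The operator $H$ is $L_1$-unique if exactly one of its extensions generates a strongly continuous semigroup on $L_1(\Omega)$. This is equivalent to the density of $(I+H)C_c^\infty(\Omega)$ in $L_1(\Omega)$ (see \cite{Ebe}, Chapter~1).

\begin{thm}\label{t3}
Assume {\rm(S)}, or assume {\rm(E)} and $d=2$. Then $H$ is $L_1$-unique if and only if $S^F$ is conservative. If {\rm(G)} holds, this is also equivalent to Markov uniqueness and to $\capp(\partial\Omega)=0$.
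\end{thm}

One might hope that Theorem~\ref{t3} holds under (E) in every dimension, or that Theorem~\ref{t2} holds for all Lipschitz $C\geq0$. Both statements are false.

\begin{thm}\label{t4}
Let $1\leq p<2$ and $0<\alpha<1$.
\begin{rlist}
\item For each $d\geq3$ there are a $\lambda>0$ and a matrix $C$ on $\R^d$ with
\[
\lambda^{-1}I\leq C\leq\lambda I,\qquad \dv C=0,\qquad C,\;C^{1/2}\in W^{1,p}_\loc(\R^d),
\]
such that $H$ is Markov unique and $S^F$ is conservative, but $H$ is neither $L_1$-unique nor essentially self-adjoint.
\item There is a bounded $c\in C^{1,\alpha}(\R^2)$, with $c>0$ a.e.\ and $c^{1/2}\in W^{1,p}_\loc(\R^2)$, such that $H=-\dv c\,\nabla$ on $C_c^\infty(\R^2)$ is not Markov unique, although the boundary is empty and $S^F$ is conservative.
\end{rlist}
\end{thm}

The results of \cite{RS1} were extended to unbounded coefficients in \cite{RS2} and \cite{Rob}, still under the assumption that $C$ is locally Lipschitz and strictly positive. Lehrb\"ack and Robinson (\cite{LR}, Proposition~2.1) observed that, for bounded elliptic coefficients, the equivalence of $D(l)=D(\overline h)$ with $\capp(\partial\Omega)=0$ needs no smoothness. For rough coefficients, however, they adopt this equality as their criterion of uniqueness. That it governs all submarkovian extensions of the operator is the content of Theorem~\ref{t1}. Eberle (\cite{Ebe}, Chapter~3) bounds these extensions by a weak Sobolev space defined by duality. The difficulty under (E) is to pass from such weak information to $W^{1,2}_\loc$ without differentiating $C$.

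For degenerate operators on $\R^d$, Albeverio, Bogachev and R\"ockner (\cite{ABR}, Theorem~4.8) deduced Markov uniqueness from work of Le~Bris and Lions \cite{LL}. They assume that $C$ has a bounded square root in $W^{1,2}_\loc$ and, in addition, that $b\in W^{1,2}_\loc$ and $\dv b\in L_\infty$. The uniqueness theorem of \cite{LL} concerns solutions assumed to have finite energy. We prove that, for $H$, local finiteness of the energy is automatic.

Recently Lee (\cite{Lee}, Theorem~1.1) proved that bounded distributional solutions lie in $W^{1,2}_\loc$ if (\ref{e1.1}) and (E) hold and $C\in VMO_\loc$, and asked whether these hypotheses can be weakened. For the operator $H$ our results show that $VMO$ can be replaced by $W^{1,2}$, that it can be omitted if $d=2$, and that it cannot be omitted if $d\geq3$. Theorem~\ref{t4}.I is related to the non-uniqueness examples of Nadirashvili \cite{Nad} and Safonov \cite{Saf} for non-divergence operators with measurable coefficients (see also \cite{LST}). The new features are the symmetry of the operator and the almost critical Sobolev regularity.

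Section~\ref{S2} contains the interior estimates. Theorem~\ref{t1} is proved in Section~\ref{S3}, Theorems~\ref{t2} and \ref{t3} in Sections~\ref{S4} and \ref{S5}, and Theorem~\ref{t4} in Section~\ref{S6}. The letter $a$ denotes positive constants whose value may change from line to line.

\section{Interior regularity}\label{S2}

We begin with the calculus of the space $\cw$.

\begin{lemma}\label{l2.1}
Assume {\rm(E)} or {\rm(S)}.
\begin{rlist}
\item If $u\in\cw$ and $F\in C^1(\R)$ has bounded derivative then $F(u)\in\cw$ and $XF(u)=F'(u)Xu$. The bounded elements of $\cw$ form an algebra on which $X$ is a derivation.
\item If $u\in\cw$ is bounded and has compact support in $\Omega$ then its mollifications converge to $u$ in $D(l)$. In particular $u\in D(\overline h)$.
\item $\int\Gamma(u,\varphi)=(u,H\varphi)$ for all $u\in\cw$ and $\varphi\in C_c^\infty(\Omega)$.
\item $l$ is a Dirichlet form and $H^N$ extends $H$.
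\end{rlist}
\end{lemma}
\proof Under (E) the first two statements are standard. The third holds because $C\nabla\varphi$ is a compactly supported $L_2$-field with divergence in $L_2$.

Assume (S) and let $u_\varepsilon$ denote mollification. The commutator lemma of DiPerna and Lions (\cite{DL}, Lemma~II.1) states that $Xu_\varepsilon-(Xu)_\varepsilon\to0$ in $L_{1,\loc}$ if $u\in L_{2,\loc}$, and in $L_{2,\loc}$ if $u\in L_{\infty,\loc}$. The first convergence gives the chain rule, and the product rule follows by polarization. It also shows that $\nabla u=\sigma^{-1}Xu$ if (E) holds as well, so the two definitions of $\cw$ agree. The second convergence gives II. The identity
\begin{equation}\label{e2.1}
\langle X_ku,\psi\rangle=-\int u\,(\sigma_k\cdot\nabla\psi+\psi\dv\sigma_k)
\end{equation}
extends by mollification to bounded, compactly supported $\psi\in W^{1,2}$. Choosing $\psi=X_k\varphi$ and summing gives III.

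In either case $X$ is closed as an operator from $D(l)\subseteq L_2$ into $L_2$. The form $l$ is Markovian by I, and $H^N\supseteq H$ by III.\qed

The next theorem replaces elliptic regularity in the degenerate case. The rearrangement of the commutator in its proof, which isolates the symmetric derivative of $\sigma_k$, is modelled on that of Ambrosio and Trevisan \cite{AT}.

\begin{thm}\label{t2.2}
Assume {\rm(S)}. Let $u\in L_{\infty,\loc}(\Omega)$ and $f\in L_{1,\loc}(\Omega)$ satisfy $(u,H\varphi)=(f,\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$. Then $u\in\cw$.
\end{thm}
\proof Fix $\eta\in C_c^\infty(\Omega)$ and set $v=\eta u$. It suffices to prove that $Xv\in L_2$. Multiplying $\sigma$ by a cutoff function equal to $1$ near $\supp\eta$, we may assume $\sigma\in W^{1,2}(\R^d)\cap L_\infty(\R^d)$. Then (\ref{e2.1}) defines $X_kv$ as a functional on $W^{1,2}(\R^d)$. Since
\begin{equation}\label{e2.2}
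H(\eta\varphi)=\eta H\varphi+\varphi H\eta-2\,\Gamma(\eta,\varphi),
\end{equation}
one has
\begin{equation}\label{e2.3}
\sum_k\langle X_kv,X_k\varphi\rangle=(f_0,\varphi)+\sum_k(f_k,X_k\varphi),
\end{equation}
with $f_0=\eta f-uH\eta\in L_1$ and $f_k=2uX_k\eta\in L_2$. By mollification (\ref{e2.3}) extends to all $\varphi\in W^{2,2}(\R^d)\cap W^{1,\infty}(\R^d)$.

Choose $\varphi=(I-\varepsilon^2\Delta)^{-1}v$. The kernel of $(I-\Delta)^{-1}$ and its gradient are integrable, and $\varepsilon^2\Delta\varphi=\varphi-v$. Hence
\begin{equation}\label{e2.4}
\|\varphi\|_\infty+\varepsilon\|\nabla\varphi\|_\infty+\varepsilon^2\|\Delta\varphi\|_\infty\leq a\,\|v\|_\infty .
\end{equation}
Set $\psi_k=X_k\varphi\in W^{1,2}$ and $E_k=D\sigma_k+(D\sigma_k)^T-(\dv\sigma_k)I$. Then
\[
\dv(\sigma_k\Delta\varphi)=\dv(\nabla\psi_k-E_k\nabla\varphi).
\]
For smooth $\sigma_k$ and $\varphi$ this is a direct calculation. It follows in general because both fields depend continuously, in $L_{1,\loc}$, on $(\sigma_k,\varphi)\in W^{1,2}\times W^{2,2}$. Both fields are in $L_2$, so the identity may be tested with $\psi_k$. Inserting $v=\varphi-\varepsilon^2\Delta\varphi$ in (\ref{e2.1}) therefore gives
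\[
\langle X_kv,\psi_k\rangle=\|\psi_k\|_2^2+\varepsilon^2\|\nabla\psi_k\|_2^2-\varepsilon^2\!\int E_k\nabla\varphi\cdot\nabla\psi_k+\varepsilon^2\!\int\psi_k\,\Delta\varphi\,\dv\sigma_k .
\]
By (\ref{e2.4}) the last two terms are bounded by $a\|v\|_\infty\|D\sigma_k\|_2(\varepsilon\|\nabla\psi_k\|_2+\|\psi_k\|_2)$. Combining this with (\ref{e2.3}) one finds
\[
\sum_k\|X_k\varphi\|_2^2\leq a\Big(\|v\|_\infty^2\|D\sigma\|_2^2+\|f_0\|_1\|v\|_\infty+\sum_k\|f_k\|_2^2\Big),
\]
uniformly in $\varepsilon$. But $\varphi\to v$ in $L_2$ as $\varepsilon\to0$. Thus $Xv\in L_2$.\qed

In the plane, ellipticity gives the same conclusion by the classical perturbation method for non-divergence equations \cite{Tal}.

\begin{prop}\label{p2.3}
Assume {\rm(E)} and $d=2$. If $u,f\in L_{\infty,\loc}(\Omega)$ and $(u,H\varphi)=(f,\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$ then $u\in\cw$.
\end{prop}
\proof Fix a point of $\Omega$ and let $D$ be a small disc centred there. Set $\tau=\frac12\tr C$ and $T\varphi=(\partial_1^2\varphi-\partial_2^2\varphi,\,2\partial_1\partial_2\varphi)$. By (E) there is a $\kappa<1$, which does not increase as $D$ shrinks, such that
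\[
|\tau^{-1}H\varphi+\Delta\varphi|\leq\kappa|T\varphi|+a|b||\nabla\varphi|\quad\mbox{on }D .
\]
The Miranda--Talenti inequality states that $\|D^2\varphi\|_2\leq\|\Delta\varphi\|_2$ on $W^{2,2}(D)\cap W^{1,2}_0(D)$. Since $|T\varphi|^2=2|D^2\varphi|^2-|\Delta\varphi|^2$, it gives $\|T\varphi\|_2\leq\|\Delta\varphi\|_2$. By the Calder\'on--Zygmund estimates and interpolation there are $q\in(1,2)$ and $\kappa'<1$ with $\kappa\|T\varphi\|_q\leq\kappa'\|\Delta\varphi\|_q$ on $\mathcal Y=W^{2,q}(D)\cap W^{1,q}_0(D)$. Moreover $\||b||\nabla\varphi|\|_q\leq a\|b\|_{L_2(D)}\|\Delta\varphi\|_q$ by the Sobolev inequality. These constants do not depend on the radius of $D$. Hence $H\colon\mathcal Y\to L_q(D)$ is bijective if $D$ is small.

Given a vector field $G\in C_c^\infty(D)$, solve $H\varphi=\dv G$ in $\mathcal Y\subset W^{1,2}_0(D)$. The energy identity gives $\|\varphi\|_{W^{1,2}}\leq a\|G\|_2$. If $\eta\in C_c^\infty(D)$ then $\eta\varphi$ is an admissible test function, by density in $W^{2,q}$. So (\ref{e2.2}) gives $|(\eta u,\dv G)|\leq a\|G\|_2$, and $\eta u\in W^{1,2}$.\qed

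If $d\geq3$ the analogue of Proposition~\ref{p2.3} is false, by Section~\ref{S6}. For submarkovian extensions we use instead a relative isoperimetric inequality, in which the perimeter of a set $Y$ is replaced by the mass of $\dv(\one_YC)$. Its proof uses an inequality of Serre (\cite{Ser}, Theorem~2.3): if $d\geq2$ and $A\geq0$ is a bounded, compactly supported, symmetric matrix field whose divergence is a finite measure, then
\begin{equation}\label{e2.5}
\int(\det A)^{1/(d-1)}\leq a\,\big(|\dv A|(\R^d)\big)^{d/(d-1)} .
\end{equation}
We combine this with a radial barrier, in the spirit of the Krylov--Safonov theory \cite{KS}.

\begin{prop}\label{p2.4}
Let $d\geq2$, $B=B(x_0;R)$ and $B^*=B(x_0;5R)$. Assume $\overline{B^*}\subset\Omega$ and $\lambda^{-1}I\leq C\leq\lambda I$ on $B^*$. Let $Y$ be a measurable set such that $\mu=|\dv(\one_YC)|+|b|\,dx$ is a finite measure on $B^*$. Then
\[
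\min(|B\cap Y|,|B\setminus Y|)\leq a\,R\,\mu(B^*),
\]
where $a$ depends only on $d$ and $\lambda$.
\end{prop}
\proof Choose $Z\in\{Y,Y^{\rm c}\}$ with $|B\cap Z|\geq|B|/2$. In either case $|\dv(\one_ZC)|\leq\mu$. Let $\delta>0$, and call $x\in B$ good if $\mu(B(x;r))\leq\delta r^{d-1}$ for all $r\leq4R$. Fix a good $x$, set $m(r)=r^{-d}|Z\cap B(x;r)|$ and let $r\leq R/4$.

First apply (\ref{e2.5}) to $\eta\one_ZC$, where $\eta\in C_c^\infty(B(x;2r))$ satisfies $0\leq\eta\leq1$, $|\nabla\eta|\leq2/r$ and $\eta=1$ on $B(x;r)$. This gives
\begin{equation}\label{e2.6}
m(r)\leq a\,(\delta+m(2r))^{d/(d-1)} .
\end{equation}

Secondly, let $\Psi(y)=(256-|y|^2)_+^n$ with $n\geq3$. If $\lambda^{-1}I\leq M\leq\lambda I$ then
\[
M:D^2\Psi=2n(256-|y|^2)_+^{n-2}\big(2(n-1)\,y\cdot My-(256-|y|^2)\tr M\big).
\]
Fix $n=n(d,\lambda)$ so large that the last factor is at least $1$ for $|y|\geq1$. With $\psi(y)=\Psi((y-x)/r)$ one has
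\[
\int_ZC:D^2\psi\leq\|\nabla\psi\|_\infty\,\mu(B(x;16r))\leq a\,\delta\,r^{d-2}.
\]
The integrand is non-negative outside $B(x;r)$, at least $a^{-1}r^{-2}$ on $B(x;8r)\setminus B(x;r)$, and at least $-ar^{-2}$ on $B(x;r)$. Therefore $m(8r)\leq a(\delta+m(r))$. Together with (\ref{e2.6}) this gives
\[
m(8r)\leq a_0\big(\delta+(\delta+m(2r))^{d/(d-1)}\big)
\]
with $a_0=a_0(d,\lambda)$.

Now choose $\theta>0$ with $a_0(2\theta)^{d/(d-1)}\leq\theta/2$ and $\theta(2R)^d<|B|/2$. Then fix $\delta\leq\theta$ with $a_0\delta\leq\theta/2$. It follows that $m(2r)\leq\theta$ implies $m(8r)\leq\theta$. If $Z$ had density zero at $x$, induction through the radii $4^{-j}2R$ would give $m(2R)\leq\theta$. This contradicts $|B\cap Z|\geq|B|/2$. Hence almost every point of $B\setminus Z$ fails to be good.

By the Vitali lemma there are then disjoint balls $B(x_i;r_i)\subseteq B^*$, with $r_i\leq4R$ and $\mu(B(x_i;r_i))>\delta r_i^{d-1}$, whose fivefold enlargements cover $B\setminus Z$ up to a null set. Thus $|B\setminus Z|\leq a\sum r_i^d\leq aR\,\mu(B^*)$.\qed

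\section{The smallest submarkovian extension}\label{S3}

\proofof{Theorem~\ref{t1}} The statements about $l$ were proved in Lemma~\ref{l2.1}, and $k\supseteq\overline h$ because $K\supseteq H$. It remains to show that $D(k)\subseteq D(l)$ and $l\leq k$. The functions $u=(I+K)^{-1}f$ with $f\in L_2\cap L_\infty$ form a core of $k$, and $l$ is closed. So it suffices to consider such $u$. They are bounded and satisfy $(u,H\varphi)=(f-u,\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$. The proof is in three steps.

\step1 We first recover $C$ from the approximating forms $k_s(v,w)=s^{-1}(v,(I-e^{-sK})w)$. These satisfy $k_s\leq k$, and $k_s(v,w)\to(v,Kw)$ as $s\to0$ if $w\in D(K)$. Write $[v](x,y)=v(x)-v(y)$. By \cite{FOT}, Lemma~1.4.1, there are a positive symmetric measure $j_s$ on $\Omega\times\Omega$ and a bounded function $\kappa_s\geq0$ such that
\[
k_s(v,w)=\iint[v][w]\,dj_s+\int\kappa_s\,v\,w .
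\]
For $v,\eta,\varphi\in L_2\cap L_\infty$ it follows algebraically that
\begin{equation}\label{e3.1}
k_s(v,\eta\varphi)+k_s(\eta v,\varphi)-k_s(\eta,v\varphi)=2\iint\eta(x)[v][\varphi]\,dj_s+\int\kappa_s\,\eta\,v\,\varphi .
\end{equation}
Let $\eta,\chi\in C_c^\infty(\Omega)$ with $\eta\geq0$, $0\leq\chi\leq1$ and $\chi=1$ near $\supp\eta$. Then $[\chi][\eta]\geq0$, so $\int\kappa_s\eta\leq k_s(\chi,\eta)\to h(\chi,\eta)=0$. Thus $\kappa_s\to0$ in $L_{1,\loc}$. Consequently (\ref{e3.1}) and (\ref{e2.2}) give
\begin{equation}\label{e3.2}
\lim_{s\to0}\iint\eta(x)[v][\varphi]\,dj_s=-\int v\,\dv(\eta\,C\nabla\varphi)
\end{equation}
for all $v\in L_2\cap L_\infty$ and $\eta,\varphi\in C_c^\infty(\Omega)$.

\step2 Next we prove that $u\in\cw$. Under (S) this is Theorem~\ref{t2.2}. So assume (E) and $d\geq2$. By linearity we may assume $f\geq0$, whence $u\geq0$.

Fix an open set $\Omega'$ with compact closure in $\Omega$. Choose $\Phi=(\varphi_1,\ldots,\varphi_d)$ with $\varphi_i\in C_c^\infty(\Omega)$ and $\varphi_i(x)=x_i$ on $\Omega'$. Let $\nu_s$ be the $x$-marginal of the measure $|[u]|\,|[\Phi]|\,j_s$. Its mass is at most $(k(u)\sum_ih(\varphi_i))^{1/2}$. Restrict $s$ to a sequence tending to zero along which $\nu_s$ converges vaguely on $\Omega'$ to a measure $\nu$. By the Cauchy--Schwarz inequality, and (\ref{e3.2}) with $v=\varphi=\varphi_i$ and with $\eta^2$ in place of $\eta$,
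\[
\Big|\int\eta\,d\nu\Big|\leq k(u)^{1/2}\Big(\int\eta^2\tr C\Big)^{1/2}
\]
for all $\eta\in C_c^\infty(\Omega')$. Hence $\nu$ has a density $g\in L_2(\Omega')$.

Let $B=B(x;R)$ with $\overline{B^*}\subset\Omega'$, and set $Y_t=\{u>t\}$ for $t>0$. Then $\one_{Y_t}\in L_2$. If $\varphi=\varphi_i$ and $\eta\in C_c^\infty(\Omega')$, the right side of (\ref{e3.2}) is the $i$-th component of the distribution $\dv(vC)-vb$ applied to $\eta$. Therefore
\[
|\dv(\one_{Y_t}C)|(B^*)\leq\liminf_s\iint_{B^*\times\Omega}|[\one_{Y_t}]|\,|[\Phi]|\,dj_s+\int_{B^*}|b| .
\]
Apply Proposition~\ref{p2.4} whenever the right side is finite, and integrate over $0<t<\|u\|_\infty$. One has $\int|[\one_{Y_t}]|\,dt=|[u]|$, and
\[
\int\min(|B\cap Y_t|,|B\setminus Y_t|)\,dt=\int_B|u-m_B|,
\]
where $m_B$ is a median of $u$ on $B$. So Fatou's lemma gives
\[
\int_B|u-m_B|\leq aR\int_{B^*}G,\qquad G=g+2\|u\|_\infty|b|\in L_2(\Omega'),
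\]
with $a$ independent of $B$. If $u_R$ is a mollification of $u$ at scale $R$ it follows that
\[
|\nabla u_R(x)|\leq aR^{-d-1}\int_B|u-m_B|\leq aR^{-d}\int_{B(x;5R)}G .
\]
Thus $\nabla u_R$ is bounded in $L_{2,\loc}(\Omega')$ as $R\to0$, and $u\in W^{1,2}_\loc(\Omega)$.

\step3 The final step follows \cite{FOT}, Section~3.3, and \cite{RS1}. Let $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$. If $v=\varphi=u$ then the right side of (\ref{e3.1}) is at most $2k(u)$. Letting $s\to0$ gives
\[
2(Ku,\eta u)-(H\eta,u^2)\leq2k(u).
\]
By Lemma~\ref{l2.1} the left side equals $2\int\Gamma(u,\eta u)-\int\Gamma(\eta,u^2)=2\int\eta\,\Gamma(u)$. Letting $\eta$ increase to $\one$ one concludes that $u\in D(l)$ and $l(u)\leq k(u)$.\qed

\section{Capacity}\label{S4}

The equivalence I$\Leftrightarrow$II of Theorem~\ref{t2} follows from Theorem~\ref{t1} and the next proposition. Once Lemma~\ref{l2.1} is available the argument is essentially that of \cite{RS1} and \cite{Rob}. For $R>0$ set $\chi_R=\min(1,(2-\varrho/R)_+)$. This function vanishes outside $\Omega_{2R}$ and satisfies $\Gamma(\chi_R)\leq R^{-2}$. In particular $\chi_R\in D(l)$.

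\begin{prop}\label{p4.1}
Assume {\rm(E)} or {\rm(S)}, and assume {\rm(G)}. Then $D(l)=D(\overline h)$ if and only if $\capp(\partial\Omega)=0$.
\end{prop}
\proof Assume $\capp(\partial\Omega)=0$. The bounded elements of $D(l)$ are dense, and if $u$ is such an element then $\chi_Ru\to u$ in $D(l)$ by the product rule. So it suffices to prove that $v=\chi_Ru\in D(\overline h)$. Choose $\psi_n\in D(l)$ with $0\leq\psi_n\leq1$ and $\|\psi_n\|_l\to0$, such that $\psi_n=1$ near $\partial\Omega$. Then $(1-\psi_n)v$ has compact support in $\Omega$, so it lies in $D(\overline h)$. Moreover,
\[
\|\psi_nv\|_l^2\leq2\|v\|_\infty^2\|\psi_n\|_l^2+2\int\psi_n^2\,\Gamma(v)\to0
\]
by dominated convergence. Hence $v\in D(\overline h)$.

Conversely assume $D(l)=D(\overline h)$ and let $\varepsilon>0$. Choose $\eta_j\in C_c^\infty(\R^d)$ equal to $1$ on $B(0;j)$. Its restriction to $\Omega$ is in $D(l)$, because $C$ is integrable over bounded sets. So there are $\varphi_j\in C_c^\infty(\Omega)$ with $\|\eta_j-\varphi_j\|_l\leq2^{-j}\varepsilon$. Set $\psi=\min(1,\sum_{j\geq1}|\eta_j-\varphi_j|)$. Then $\|\psi\|_l\leq\varepsilon$, since $l$ is a Dirichlet form. Also $\psi=1$ on $U\cap\Omega$, where $U=\bigcup_j(B(0;j)\setminus\supp\varphi_j)$ is an open set containing $\partial\Omega$.\qed

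\section{Conservation and $L_1$-uniqueness}\label{S5}

We need two lemmas. The first is a comparison principle of a type which goes back to Azencott and Davies (see \cite{Dav}).

\begin{lemma}\label{l5.1}
Assume {\rm(E)} or {\rm(S)}, and assume $S^F$ is conservative. If $u\in\cw\cap L_\infty(\Omega)$ and $(u,(I+H)\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$ then $u=0$.
\end{lemma}
\proof Assume $|u|\leq1$ and set $w=1-u\geq0$. Write $\mathcal E(v,\psi)=\int(\Gamma(v,\psi)+v\psi)$. By Lemma~\ref{l2.1}, $\mathcal E(w,\psi)=\int\psi$ for every bounded, compactly supported $\psi\in\cw$.

Let $f\in L_2$ with $0\leq f\leq1$ and set $v=(I+H^F)^{-1}f$. Choose $\varphi_n\in C_c^\infty(\Omega)$ with $\|\varphi_n-v\|_l\to0$. Fix $F\in C^1(\R)$ with $0\leq F'\leq1$ which vanishes exactly on $(-\infty,0]$. Then $\psi_n=F(\varphi_n-w)$ is non-negative, bounded and compactly supported. The chain rule gives
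\[
\|\psi_n\|_l^2\leq\mathcal E(\varphi_n-w,\psi_n)=\mathcal E(\varphi_n-v,\psi_n)+\int(f-1)\psi_n\leq\|\varphi_n-v\|_l\,\|\psi_n\|_l .
\]
Hence $\psi_n\to0$ and $v\leq w$. As $f$ increases to $\one$ so does $v$, by conservation. Thus $u\leq0$. The same argument applies to $-u$.\qed

The second lemma is Grigor'yan's volume test (\cite{Gri}, Theorem~9.1). We include the proof because the degenerate case lacks the topological hypotheses of the usual versions.

\begin{lemma}\label{l5.2}
Assume {\rm(E)} or {\rm(S)}, and assume {\rm(G)}. Then $S^N_t=e^{-tH^N}$ is conservative.
\end{lemma}
\proof Set $u_t=1-S^N_t\chi_R$, so that $0\leq u_t\leq1$. Fix $r>0$ and $0\leq t_0<t_1$, and set $T=t_1-t_0$. For $t\in[t_0,t_1]$ define $\phi=\eta\,e^\xi$, where
\[
\eta=\min(1,(3-\varrho/r)_+),\qquad \xi=-\frac{(\varrho-r)_+^2}{8(t_1+T-t)} .
\]
Then $\phi^2u_t\in D(l)$ and $\partial_t\xi+2\Gamma(\xi)\leq0$. Therefore
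\[
\frac d{dt}\int\phi^2u_t^2=2\int u_t^2\phi\,\partial_t\phi-2\int\Gamma(u_t,\phi^2u_t)\leq2\int u_t^2(\phi\,\partial_t\phi+\Gamma(\phi))\leq4\int e^{2\xi}\,\Gamma(\eta).
\]
Integrate in $t$ and let $R\to\infty$. Then $v_t=\one-S^N_t\one$ satisfies
\[
\int_{\Omega_r}v_{t_1}^2\leq\int_{\Omega_{3r}}v_{t_0}^2+4Tr^{-2}|\Omega_{3r}|\,e^{-r^2/(8T)} .
\]
The last term is at most $4Tr^{-2}$ if $T\leq T(r)=r^2/(8\log(2+|\Omega_{3r}|))$. But $\sum_jT(3^jr)=\infty$ by (G). So, starting from any $t>0$, finitely many applications with radii $r,3r,9r,\ldots$ reach time zero. Since $v_0=0$ one obtains $\int_{\Omega_r}v_t^2\leq4tr^{-2}$. Now let $r\to\infty$.\qed

\proofof{Theorem~\ref{t2}} The equivalence I$\Leftrightarrow$II was proved in Section~\ref{S4}.

\noindent I$\Rightarrow$III\quad Markov uniqueness gives $S^F=S^N$, and this is conservative by Lemma~\ref{l5.2}.

\noindent III$\Rightarrow$I\quad If $f\in L_2\cap L_\infty$ then $(I+H^N)^{-1}f-(I+H^F)^{-1}f$ vanishes by Lemma~\ref{l5.1}. Thus $H^N=H^F$ and Theorem~\ref{t1} applies.\qed

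\proofof{Theorem~\ref{t3}} Assume $S^F$ is conservative and let $u\in L_\infty$ annihilate the range of $I+H$. Then $u\in\cw$, by Theorem~\ref{t2.2} or Proposition~\ref{p2.3}, and $u=0$ by Lemma~\ref{l5.1}. So the range is dense in $L_1$. Conversely, $\one-(I+H^F)^{-1}\one$ always annihilates the range, because $\int H\varphi=0$. It vanishes only if $S^F$ is conservative. The last statement follows from Theorem~\ref{t2}.\qed

\section{Counterexamples}\label{S6}

\subsection{A uniformly elliptic operator which is not $L_1$-unique}

We work in $\R^3$. A {\em stress} is a smooth symmetric matrix field with zero divergence. If $A$ is a stress then
\[
A:D^2u=\dv(A\nabla u)=\dv\dv(uA)
\]
for every distribution $u$. Let $N(x)=-(4\pi|x|)^{-1}$. For a unit vector $\xi$ let $P_\xi=(\xi\cdot\nabla)^2N$ be the potential of a point quadrupole, and set $P=P_{e_3}$. Let $Q$ be the open unit ball. Fix a radial $g\in C_c^\infty(Q)$ with $\int g=1$ and set $U=N*\partial_3^2g$. Then $U$ is smooth, and $U=P$ on a neighbourhood of $Q^{\rm c}$.

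The idea is to modify the identity matrix so that one quadrupole is replaced by finitely many smaller ones of at most half the amplitude. Iteration, as in convex integration schemes, then removes the sources altogether. The modification uses thin, highly conducting fibres, a device familiar from homogenization theory (see, for example, \cite{CS}). Small errors are removed by the following lemma, which is proved in the appendix.

\begin{lemma}\label{l6.1}
Let $S=\{1<|x|<2\}$. There is an $\varepsilon_0>0$ with the following property. Suppose $v\in C^\infty(\overline S)$, $\|v\|_{C^6}\leq\varepsilon_0$, and $\Delta v$ is compactly supported in $S$ and orthogonal to the affine functions. Then there is a stress $B$, compactly supported in $S$, with $\|B\|_\infty\leq1/2$ and $(I+B):D^2(P+v)=0$ on $S$.
\end{lemma}

By rotation the lemma also holds for each $P_\xi$. The main construction is the following.

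\begin{prop}\label{p6.2}
Let $1\leq p<2$. There are finitely many similarities $\phi_i$, with ratios $r_i$, such that the balls $Q_i=\phi_i(Q)$ are disjoint subsets of $Q$, together with numbers $|\lambda_i|\leq1/2$, a positive-definite stress $A$ and a function $w_*\in C^\infty(\R^3)$, such that
\begin{rlist}
\item $A=I$ and $w_*=0$ outside $Q$,
\item on $Q_i$ one has $A=I$, and $U+w_*-\lambda_i\,U\circ\phi_i^{-1}$ is affine,
\item $A:D^2(U+w_*)=0$ outside $\bigcup_iQ_i$,
\item $\sum_ir_i^{3-p}<1$.
\end{rlist}
\end{prop}
\proof The proof is in five steps. Write $x=(y,z)\in\R^2\times\R$, and let $\hat\rho$, $\hat\theta$ be the radial and angular unit vectors in the $y$-variable. For functions $F$ of $|y|$ and $z$ we repeatedly use the identity
\begin{equation}\label{e6.1}
\dv(|y|F\,\hat\theta\otimes\hat\theta)=-F\hat\rho .
\end{equation}
Fix $\varepsilon=(2-p)/8$. The construction depends on a small parameter $\delta$, and we set
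\[
\Lambda=\log(1/\delta),\qquad t=\Lambda^{-1/2},\qquad \ell=\Lambda^{-2},\qquad \rho_0=\delta^{1-\varepsilon},\qquad \rho_1=\delta^{1-2\varepsilon}.
\]
Thus $\delta\ll\rho_0\ll\rho_1\ll\ell$. All constants are independent of $\delta$, and all limits refer to $\delta\to0$.

\step1 We construct the fibres. Choose a smooth axisymmetric $\beta\geq0$ on the unit sphere, compactly supported in the open upper hemisphere with the pole removed, such that $\int\beta(\omega)\,\omega\,d\omega=e_3$. Choose a non-negative $\gamma\in C_c^\infty([0,\infty))$ equal to $1$ on a long interval $[0,r_*]$. The field $\Phi(x)=\gamma(|x|)\beta(x/|x|)|x|^{-4}x\otimes x$ is positive semi-definite and integrable, and
\[
\dv\Phi=e_3\,\delta_0+\gamma'(|x|)\,\beta(x/|x|)\,|x|^{-3}x ,
\]
where $\delta_0$ is the Dirac measure. If $r_*$ is large the second term is supported in $\{|y|>4\}$.

Let $\Sigma'$ be the sum of three matrix-valued measures: $\Phi(\cdot-5e_3)$, its mirror image in the plane $z=0$, and $e_3\otimes e_3$ times length measure on the segment $\{0\}\times[-5,5]$. The point masses in the divergence cancel. Hence $\dv\Sigma'=F_1\hat\rho+F_2e_3$, where the $F_j$ are smooth functions of $|y|$ and $z$, compactly supported in $\{|y|>4\}$, and $F_2$ is odd in $z$. Set
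\[
\Sigma''=|y|F_1\,\hat\theta\otimes\hat\theta-\Big(\int_{-\infty}^zF_2\Big)e_3\otimes e_3 .
\]
This field is bounded and compactly supported in $\{|y|>4\}$. By (\ref{e6.1}), $\Sigma=\Sigma'+\Sigma''$ has zero divergence.

Let $\omega_\delta\geq0$ be a standard mollifier on $\R^3$ supported in $\{|x|\leq\delta\}$, and set $\overline\omega_\delta(y)=\int\omega_\delta(y,z)\,dz$. Let $y_k$ be the points of $\ell\Z^2$ in the open unit disc. Define the stresses
\[
B=t\ell^2\sum_k(\Sigma*\omega_\delta)(\cdot-(y_k,0)),\qquad A=I+B .
\]
Correspondingly $B=B'+B''$ with $B'\geq0$, $\int|B'|\leq at$ and $|B''|\leq at$. Both parts are supported in $\{|x|<R_1/2\}$ for some fixed $R_1$. For small $\delta$ one has $A\geq I/2$, $B'\leq A$ and $|B|\leq a\tr A$. In the cylinder $\{|y|<2,\,|z|<2\}$,
\[
B=t\,m(y)\,e_3\otimes e_3,\qquad m(y)=\ell^2\sum_k\overline\omega_\delta(y-y_k).
\]

\step2 Next we transfer the source $\partial_3^2g$ to thin annuli around the fibres. Fix a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $W(\rho)=\chi(\log(\rho/\delta)/(\varepsilon\Lambda))$. Then $W=1$ for $\rho\leq\rho_0$ and $W=0$ for $\rho\geq\rho_1$. With $\hat\theta_k=\hat\theta(y-y_k)$ define
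\begin{align*}
w&=-t^{-1}\sum_kg(y_k,z)\,W(|y-y_k|),\\
R&=t^{-1}\sum_kg(y_k,z)\,|y-y_k|\,W'(|y-y_k|)\,\hat\theta_k\otimes\hat\theta_k .
\end{align*}
The terms have disjoint supports, and $\dv\dv R=\Delta_yw$ by (\ref{e6.1}). Since $|\rho W'|\leq a/\Lambda$, the field $R$ is small:
\begin{equation}\label{e6.2}
|D^jR|\leq a_j\,\Lambda^{-1/2}\rho_0^{-j},\qquad j\geq0 .
\end{equation}
Also $|w|+|\partial_3^2w|\leq at^{-1}$ and $|\supp w|\leq a\ell^{-2}\rho_1^2$. The supports of $R$ and $B$ are at distance at least $\rho_0/2$. Since $W=1$ on the support of $\overline\omega_\delta$,
\begin{equation}\label{e6.3}
A:D^2(U+w)=\dv\dv R+(\partial_3^2g-G)+\partial_3^2w+B:D^2U,
\end{equation}
where $G=\ell^2\sum_k\partial_3^2g(y_k,z)\,\overline\omega_\delta(y-y_k)$.

\step3 We now replace $\dv\dv R$ by point quadrupoles. Let $x_i$ be the points of $\delta\Z^3$ at which $R\neq0$. Their number is at most $a\ell^{-2}\rho_1^2\delta^{-3}$. As $R$ has rank at most one, $\delta^3R(x_i)=q_i\,\xi_i\otimes\xi_i$ with $|\xi_i|=1$ and $0<|q_i|\leq a\Lambda^{-1/2}\delta^3$. Set
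\[
\Pi=\sum_iq_iP_{\xi_i}(\cdot-x_i),\qquad V=\Pi-N*\dv\dv R .
\]
Suppose $x$ is at distance at least $\rho_0/2$ from $\supp R$. Then $D^jV(x)$ is the error in the Riemann sum, of mesh $\delta$, for the integral of $x'\mapsto R(x'):D^2D^jN(x-x')$. By Poisson summation and (\ref{e6.2}) this error is at most $a_{n,j}(\delta/\rho_0)^n\rho_0^{-3-j}$ for every $n\geq4$. But $\delta/\rho_0=\delta^\varepsilon$. Hence, for small $\delta$,
\begin{equation}\label{e6.4}
|V|+|D^2V|\leq\delta\quad\mbox{on }\supp B\cup\{|x|\geq R_1/2\}.
\end{equation}
By (\ref{e6.3}), $A:D^2(U+w+V)=\Delta\Pi+f$, where $f$ is the smooth function
\[
f=(\partial_3^2g-G)+\partial_3^2w+B:D^2U+B:D^2V .
\]

\step4 Let $v$ be the smooth solution of $A:D^2v=-f$ in $\{|x|<3R_1\}$ which vanishes on the boundary. We claim that
\begin{equation}\label{e6.5}
\|v\|_\infty\leq at^{-1}\qquad\mbox{and}\qquad\|\nabla v\|_2\to0 .
\end{equation}
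First, $|G|\leq a\,m\leq at^{-1}\tr A$ in the cylinder, and so $|f|\leq at^{-1}\tr A$ everywhere. Since $A:D^2|x|^2=2\tr A$, the first bound follows from the maximum principle.

Secondly, let $E=\int\nabla v\cdot A\nabla v=\int fv$. The first bound and (\ref{e6.4}) give
\[
\Big|\int v\,\partial_3^2w\Big|\leq at^{-2}\ell^{-2}\rho_1^2,\qquad\Big|\int v\,B:D^2V\Big|\leq a\delta .
\]
Integration by parts and the decomposition $B=B'+B''$ give
\[
\Big|\int v\,B:D^2U\Big|=\Big|\int\nabla v\cdot B\nabla U\Big|\leq a\,t^{1/2}E^{1/2}.
\]
For the remaining term let $\mathcal Q_k$ be the square of side $\ell$ centred at $y_k$. Apply the two-dimensional Poincar\'e inequality to a chain of $O(\Lambda)$ concentric squares, with sides between $2\delta$ and $\ell$ and successive ratios at most $2$. For each $z$ this gives
\[
\Big|\int\overline\omega_\delta(y-y_k)\,v\,dy-\ell^{-2}\int_{\mathcal Q_k}v\,dy\Big|\leq a\Lambda\,\|\nabla_yv\|_{L_2(\mathcal Q_k)} .
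\]
Now $\partial_3^2g$ varies by at most $a\ell$ over each lattice square, and it vanishes at the lattice points outside the open unit disc. Summing over the squares and using the Cauchy--Schwarz inequality one finds
\[
\Big|\int v\,(\partial_3^2g-G)\Big|\leq a\ell t^{-1}+a\ell\Lambda E^{1/2}.
\]
Altogether $E\leq o(1)+o(1)E^{1/2}$. So $E\to0$, and (\ref{e6.5}) is proved.

Set $u=U+w+V+v$. Then $A:D^2u=\Delta\Pi$ in $\{|x|<3R_1\}$. Since $w=N*\Delta w$, one also has
\[
u=\Pi+u_0,\qquad u_0=U+N*\partial_3^2w+v,\qquad|u_0|\leq at^{-1}.
\]

\step5 Finally we make $u$ an exact quadrupole at infinity and near each $x_i$. Fix $\zeta\in C_c^\infty(\{|x|<2\})$ equal to $1$ near $\overline Q$.

On $\{R_1/2<|x|<3R_1\}$ the function $u-P=V+v$ is harmonic, and it tends to zero in $L_2$ by (\ref{e6.4}) and (\ref{e6.5}). So it tends to zero in $C^6$ on the shell $\{R_1\leq|x|\leq2R_1\}$. Replace $u$ by $\tilde u=U+\zeta(\cdot/R_1)(u-U)$. Then $A:D^2\tilde u=\Delta\Pi+s$, where $s$ is smooth and compactly supported in the open shell. Moreover,
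\[
A:D^2\tilde u=\partial_3^2g+\dv\dv\big(UB+(\tilde u-U)A\big).
\]
The right side, like $\Delta\Pi$, is a sum of second derivatives of compactly supported distributions. Hence $s$ is orthogonal to the affine functions. For small $\delta$, Lemma~\ref{l6.1}, after rescaling, provides a modification of $A$ in the shell which removes $s$.

Next consider $h_i=u-q_iP_{\xi_i}(\cdot-x_i)$. It is harmonic for $|x-x_i|<\delta$. The function $u_0$ is harmonic for $|x-x_i|<\rho_0/2$, because $A=I$ there. Therefore, for $|x-x_i|\leq\delta/2$ and small $\delta$,
\[
|D^2h_i|\leq at^{-1}\rho_0^{-2}+a\sum_{j\neq i}|q_j|\,|x_j-x_i|^{-5}\leq\delta^{-2}.
\]
Set
\[
r_i=\kappa\,(|q_i|\delta^2)^{1/5},\qquad\lambda_i=q_ir_i^{-3},
\]
where $\kappa>0$ is a small constant. Then $r_i\leq\delta/6$ for small $\delta$. Let $\alpha_i$ be the first-order Taylor polynomial of $h_i$ at $x_i$. Then
\[
(u-\alpha_i)(x_i+r_ix)=\lambda_i\big(P_{\xi_i}(x)+\tilde h_i(x)\big),
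\]
where $\tilde h_i$ is harmonic for $|x|<3$ and $|\tilde h_i|\leq9r_i^2\delta^{-2}/|\lambda_i|=9\kappa^5$. Fix $\kappa$ so small that this forces $\|(1-\zeta)\tilde h_i\|_{C^6(\overline S)}\leq\varepsilon_0$. Replace $\tilde h_i$ by $(1-\zeta)\tilde h_i$. Its Laplacian is $-\Delta(\zeta\tilde h_i)$, which is compactly supported in $S$ and orthogonal to the affine functions. So Lemma~\ref{l6.1} restores the equation by a modification of $A$ in the shell $\{r_i<|x-x_i|<2r_i\}$. These shells are disjoint.

We now have a positive-definite stress $A$ and a function $u$ with $A:D^2u=0$ away from the $x_i$. For $|x|\geq2R_1$ one has $A=I$ and $u=P$. For $|x-x_i|\leq r_i$ one has $A=I$ and $u=\lambda_iP_{\xi_i}((\cdot-x_i)/r_i)+\alpha_i$. Furthermore,
\[
|\lambda_i|=\kappa^{-3}|q_i|^{2/5}\delta^{-6/5}\leq a\Lambda^{-1/5}\to0,\qquad
\sum_ir_i^{3-p}\leq a\ell^{-2}\rho_1^2\,\delta^{-p}=a\Lambda^4\delta^{(2-p)/2}\to0 .
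\]
Replace $A$ by $A(2R_1\,\cdot)$ and $u$ by $(2R_1)^3u(2R_1\,\cdot)$. This changes the $\lambda_i$ and $r_i$ by fixed factors only. Let $\phi_i$ be a similarity which maps $Q$ onto the $i$-th ball and whose orthogonal part maps $e_3$ to $\xi_i$. In that ball replace $P\circ\phi_i^{-1}$ by $U\circ\phi_i^{-1}$, and then set $w_*=u-U$. All the statements hold for small $\delta$.\qed

\proofof{Theorem~\ref{t4}.I} For a word ${\bf i}=(i_1,\ldots,i_n)$, possibly empty, set $\phi_{\bf i}=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$ and $\lambda_{\bf i}=\lambda_{i_1}\cdots\lambda_{i_n}$. Let $O_{\bf i}$ be the orthogonal part of $\phi_{\bf i}$. Define
\[
A_n=I+\sum_{|{\bf i}|<n}O_{\bf i}\big((A-I)\circ\phi_{\bf i}^{-1}\big)O_{\bf i}^T,\qquad
u_n=U+\sum_{|{\bf i}|<n}\lambda_{\bf i}\,w_*\circ\phi_{\bf i}^{-1}.
\]
At each point at most one term of the first sum is non-zero, by Statements~I and II of the proposition. So the stresses $A_n$ have the same ellipticity bounds as $A$, and they converge pointwise to a divergence-free $A_\infty$. Moreover,
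\[
\|DA_n\|_p^p\leq a\sum_{j\geq0}\Big(\sum_ir_i^{3-p}\Big)^j<\infty
\]
uniformly in $n$. The terms being disjointly supported, the series converges in $W^{1,p}$. Thus $A_\infty$, and hence $A_\infty^{1/2}$, is in $W^{1,p}_\loc$. Since $|\lambda_{\bf i}|\leq2^{-|{\bf i}|}$, the $u_n$ converge uniformly to a continuous function $u$, which equals $P$ outside $Q$.

By induction, $A_n=I$ and $u_n-\lambda_{\bf i}\,U\circ\phi_{\bf i}^{-1}$ is affine on each ball $\phi_{\bf i}(Q)$ with $|{\bf i}|=n$, and $A_n:D^2u_n=0$ outside these balls. Hence
\[
\dv\dv(u_nA_n)=\sum_{|{\bf i}|=n}\lambda_{\bf i}\,(O_{\bf i}e_3\cdot\nabla)^2(g\circ\phi_{\bf i}^{-1}).
\]
On a test function $\varphi$ the right side is at most $2^{-n}|Q|\,\|g\|_\infty\|D^2\varphi\|_\infty$ in absolute value. In the limit,
\begin{equation}\label{e6.6}
\int u\,A_\infty:D^2\varphi=0\qquad\mbox{for all }\varphi\in C_c^\infty(\R^3).
\end{equation}
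Clearly $u\in L_2\cap L_\infty$ and $u\neq0$. But $u\notin W^{1,2}(\R^3)$, since otherwise (\ref{e6.6}) would imply $\int\nabla u\cdot A_\infty\nabla u=0$.

Now take $C=A_\infty\oplus I_{d-3}$ on $\R^d$. Conditions (\ref{e1.1}), (E) and (G) hold, and the boundary is empty. So $H$ is Markov unique and $S^F$ is conservative, by Theorem~\ref{t2}. Choose a non-zero $\vartheta\in C_c^\infty(\R^{d-3})$, with $\vartheta=1$ if $d=3$, and set $f=u\otimes(\vartheta-\Delta\vartheta)$. By (\ref{e6.6}) the function
\[
u\otimes\vartheta-(I+H^F)^{-1}f\in L_2\cap L_\infty
\]
annihilates the range of $I+H$. It is non-zero because $u\otimes\vartheta\notin W^{1,2}(\R^d)$. Hence the range is dense neither in $L_1$ nor in $L_2$.\qed

\subsection{A degenerate operator which is not Markov unique}

The second example is a two-sided version of the snowflake example of Lehrb\"ack and Robinson \cite{LR}, and it uses the same critical exponent.

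\medskip
\proofof{Theorem~\ref{t4}.II} Choose $1+\alpha<\gamma<s<2$, with $\gamma$ so close to $s$ that $p(1-\gamma/2)<2-s$. Let $J$ be a closed curve of von Koch type with contraction ratio $4^{-1/s}$, and let $d_J$ be the distance to $J$. The curve is an Ahlfors $s$-regular quasicircle. Hence its interior $D_+$ and exterior $D_-$ are uniform domains \cite{MS}, and $|\{d_J<r\}|\leq ar^{2-s}$ for $r\leq1$.

Let $c$ vanish on $J$, be smooth and positive off $J$, be constant outside a compact set, and equal the $\gamma$-th power of a regularized distance near $J$ (see \cite{Ste}, Section~VI.2). Near $J$ one then has $c\asymp d_J^\gamma$ and $|D^jc|\leq a_jd_J^{\gamma-j}$. Consequently $c\in C^{1,\alpha}$ and $c^{1/2}\in W^{1,p}_\loc$. In the plane there are $\eta_n\in C_c^\infty$ increasing to $\one$ with $\|\nabla\eta_n\|_2\to0$. Since $c$ is bounded, $S^F$ is recurrent and therefore conservative (\cite{FOT}, Section~1.6).

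Let $l'$ be the Dirichlet form $l$ of the open set $\R^2\setminus J$, on which (E) holds. It acts in $L_2(\R^2)$ because $|J|=0$. Choose smooth $0\leq\theta_\varepsilon\leq1$ which vanish near $J$, equal $1$ where $d_J\geq\varepsilon$, and satisfy $|\nabla\theta_\varepsilon|\leq a/\varepsilon$. If $\varphi\in C_c^\infty(\R^2)$ and $u\in D(l')$ is bounded then
\[
\int\theta_\varepsilon\,c\,\nabla u\cdot\nabla\varphi=\int\theta_\varepsilon\,u\,H\varphi+O(\varepsilon^{\gamma-1}).
\]
So $l'(u,\varphi)=(u,H\varphi)$, and by density this holds for all $u\in D(l')$. Thus the operator of $l'$ is a submarkovian extension of $H$. Note that $\one_{D_+}\in D(l')$ and $l'(\one_{D_+})=0$.

Fix discs $B_\pm$ with closures in $D_\pm$, and let $\varphi_\pm$ be the mean of $\varphi\in C_c^\infty(\R^2)$ over $B_\pm$. By uniformity, each $\xi\in J$ is joined to $B_\pm$ by a chain of Whitney discs with bounded overlap, whose points satisfy $|x-\xi|\leq a\,d_J(x)$ and $|x|\leq R$ for a fixed $R$. The Poincar\'e inequality along the two chains gives
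\[
|\varphi_+-\varphi_-|\leq|\varphi_+-\varphi(\xi)|+|\varphi(\xi)-\varphi_-|\leq a\int_{\{|x|\leq R,\ |x-\xi|\leq a\,d_J(x)\}}d_J^{-1}|\nabla\varphi| .
\]
Integrating in $\xi$ with respect to $s$-dimensional Hausdorff measure on $J$ yields
\[
|\varphi_+-\varphi_-|\leq a\int_{|x|\leq R}d_J^{s-1}|\nabla\varphi|\leq a\,h(\varphi)^{1/2}\Big(\int_{|x|\leq R}d_J^{2s-2-\gamma}\Big)^{1/2}.
\]
The last integral is finite because $\gamma<s$. The inequality extends to $D(\overline h)$. If $l'=\overline h$ it would apply to $\one_{D_+}$ and give $1\leq0$. Hence $l'\neq\overline h$ and $H$ is not Markov unique.\qed

\section{Concluding remarks}\label{S7}

Condition~(G) was used sparingly. The implication III$\Rightarrow$I of Theorem~\ref{t2} does not use it. The equivalence I$\Leftrightarrow$II does not use the divergence of the integral, and I$\Rightarrow$III does not use the integrability of $C$.

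The proof of Theorem~\ref{t3} applies whenever bounded distributional solutions lie in $\cw$. By Lee's theorem \cite{Lee} it therefore also covers (E) with $C\in VMO_\loc$. On the other hand the function $u$ in (\ref{e6.6}) is a bounded continuous solution which is not in $W^{1,2}_\loc$. It also violates the maximum principle, since it vanishes at infinity.

Theorem~\ref{t4} shows that our hypotheses are optimal in the Sobolev and H\"older scales. It does not show that they are necessary for an individual operator. In particular we have not decided whether Markov uniqueness implies $L_1$-uniqueness for bounded degenerate Lipschitz coefficients.

\appendix
\section{Correction of a quadrupole}

\proofof{Lemma~\ref{l6.1}} For symmetric $3\times3$ matrices define
\[
(M\times Y)_{ac}=\epsilon_{aib}\,\epsilon_{cjd}\,M_{ij}Y_{bd},
\]
where $\epsilon$ is the alternating symbol and repeated indices are summed. The trilinear form $(M\times Y):Z$ is totally symmetric. If $M={\rm diag}(m_1,m_2,m_3)$ then $(M\times Y)_{11}=m_2Y_{33}+m_3Y_{22}$ and $(M\times Y)_{12}=-m_3Y_{12}$, and cyclically. By diagonalization one verifies that
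\begin{equation}\label{eA.1}
(\det M)\,Z=M\times\big(\tfrac12\tr(MZ)\,M-MZM\big).
\end{equation}
Set $M=D^2(P+v)$ and $\tau=\det M$. For a smooth symmetric field $\Psi$ the matrix
\[
B_{ij}=\epsilon_{iab}\,\epsilon_{jcd}\,\partial_a\partial_c\Psi_{bd}
\]
is a stress. Since $M$ is a Hessian, $B:M=\dv\dv(M\times\Psi)$. As $\Delta P=0$ on $S$, it therefore suffices to solve
\begin{equation}\label{eA.2}
\dv\dv(M\times\Psi)=-\Delta v
\end{equation}
with $\Psi\in C_c^\infty(S)$ and $\|\Psi\|_{C^2}\leq a\|v\|_{C^6}$.

First we use Bogovskii's theorem (\cite{Gal}, Section~III.3): each $s\in C_c^\infty(S)$ of mean zero is the divergence of a field $F\in C_c^\infty(S)$ with $\|F\|_{W^{m+1,2}}\leq a_m\|s\|_{W^{m,2}}$. Apply this to $s=-\Delta v$. The components of $F$ again have mean zero, because $s$ is orthogonal to the linear functions. A second application, followed by symmetrization, gives a symmetric $R\in C_c^\infty(S)$ with $\dv\dv R=-\Delta v$ and $\|R\|_{C^3}\leq a\|R\|_{W^{5,2}}\leq a\|v\|_{C^6}$.

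Secondly, let $\mathcal T$ be the space of triples $T=(T_1,T_2,T_3)$ of symmetric matrices such that the total symmetrization of the tensor $(T_k)_{ij}$ vanishes. We claim that the linear map
\[
\mathcal L_x(Y,T)=M(x)\times Y+\sum_k\partial_k\tau(x)\,T_k,\qquad Y\mbox{ symmetric},\quad T\in\mathcal T,
\]
is onto the symmetric matrices for every $x\in\overline S$, provided $\varepsilon_0$ is small. By compactness it suffices to consider $v=0$. Where $\tau\neq0$ the claim follows from (\ref{eA.1}).

To treat the zeros of $\tau$ use spherical coordinates $(r,\vartheta,\phi)$ and set $c=\cos\vartheta$. Up to a constant factor $P=r^{-3}(3c^2-1)$. In the orthonormal frame $(e_r,e_\vartheta,e_\phi)$ one calculates
\[
M=r^{-5}\begin{pmatrix}36c^2-12&24c\sin\vartheta&0\\24c\sin\vartheta&9-21c^2&0\\0&0&3-15c^2\end{pmatrix},\qquad
\tau=108\,r^{-15}(5c^4+3)(5c^2-1).
\]
So $\tau=0$ exactly when $c^2=1/5$. At such points $\nabla\tau$ is a non-zero multiple of $e_\vartheta$, and $M_{rr}\neq0$. Suppose the symmetric matrix $Z$ is orthogonal to the range of $\mathcal L_x$. Then $\nabla\tau\otimes Z$ is totally symmetric, which forces $Z=\kappa\,e_\vartheta\otimes e_\vartheta$ for some $\kappa$. Also $M\times Z=0$. But $(M\times Z)_{\phi\phi}=\kappa M_{rr}$. Hence $Z=0$ and the claim is proved.

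Finally, the right inverse $\mathcal L_x^T(\mathcal L_x\mathcal L_x^T)^{-1}$ is a smooth function of the derivatives of $P+v$ of order two and three. Therefore
\[
R=M\times Y+\sum_k\partial_k\tau\,T_k
\]
with $Y,T\in C_c^\infty(S)$, $T(x)\in\mathcal T$ and $\|Y\|_{C^3}+\|T\|_{C^3}\leq a\|v\|_{C^6}$. The definition of $\mathcal T$ gives $\dv\dv\sum_k\partial_k(\tau T_k)=0$. Thus $\dv\dv R=\dv\dv(M\times Y-\tau Z)$ with $Z=\sum_k\partial_kT_k$. By (\ref{eA.1}) the field
\[
\Psi=Y-\tfrac12\tr(MZ)\,M+MZM
\]
solves (\ref{eA.2}) and satisfies the required bound.\qed

\end{document}
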